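\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\def\Pb{\mathbb{P}}
\def\Eb{\mathbb{E}}
\def\Qb{\mathbb{Q}}
\def\Rb{\mathbb{R}}
\def\Tc{\mathcal{T}}
\def\Rc{\mathcal{R}}
\def\Pr{\mathbf{P}}
\def\Er{\mathbf{E}}
\def\oR{{\overline{\rho}}}
\def\ind{\mathbf{1}}
\newcommand{\pa}[1]{\overleftarrow{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cly}[lem]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of the quenched central limit theorem for biased random walks on supercritical Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bowditch's quenched invariance principle for the biased random walk on a supercritical Galton-Watson tree with leaves, over its full range of bias. The argument needs a finite offspring mean in place of exponential moments. It also covers the transient case without leaves, which is due to Peres and Zeitouni.
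\end{abstract}

{\let\thefootnote\relax\footnotetext{\textit{MSC2020 subject classifications:} Primary 60K37, 60F17; secondary 60J80.}}

\section{Introduction}
This note concerns the distance from the root of a biased random walk on a supercritical Galton-Watson (GW) tree. When individuals can be childless, an infinite GW-tree carries finite subtrees, and a walk that is pushed away from the root may need a long time to climb out of them. Bowditch \cite{bo} proved a quenched invariance principle in the range of bias where these delays have finite variance. Our aim is to reach that result by a direct argument.

Fix an offspring law $\{p_k\}$ with generating function $f$, mean $\mu\in(1,\infty)$ and extinction probability $q$. Strict convexity of $f$ gives $f'(q)<1$. Write $\Pr_0$ for the law of the GW-tree $\Tc$, with expectation $\Er_0$, and $\Pr$ for this law conditioned on $\Tc$ being infinite. Vertices are labelled by finite words in the usual way, and $\rho$ is the root. A vertex $x$ has generation $|x|$, parent $\pa{x}$ and $d_x$ children, and $\Tc_x$ is the tree formed by $x$ and its descendants.

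The $\beta$-biased walk $(X_n)_{n\geq0}$ starts at $\rho$. From $x\neq\rho$ it moves to $\pa{x}$ with probability $1/(1+\beta d_x)$ and to each child with probability $\beta/(1+\beta d_x)$. From $\rho$ it moves to a uniformly chosen child. Its quenched law is $P^\Tc$, with expectation $E^\Tc$, and its annealed law is $\Pb:=\int P^\Tc\,\Pr(\mathrm{d}\Tc)$.

Lyons \cite{ly} showed that if $\beta>\mu^{-1}$ then the walk is transient on $\Pr$-a.e.\ tree (see also \cite[Theorem 3.5 and Corollary 5.10]{lype}). Lyons, Pemantle and Peres \cite{lypepe} proved that $|X_n|/n$ then has a deterministic limit $\nu$, which, when $p_0>0$, is positive exactly if $\beta<f'(q)^{-1}$. For $\sigma>0$, set
\[B^n_t:=\frac{|X_{\lfloor nt\rfloor}|-n\nu t}{\sigma\sqrt n},\qquad t\geq0.\]

\begin{thm}\label{t:main}
Let $1<\mu<\infty$ and $\beta>\mu^{-1}$. If $p_0>0$, assume also that $\beta<f'(q)^{-1/2}$. Then there is a constant $\sigma>0$ such that, for $\Pr$-a.e.\ $\Tc$, the law of $B^n$ under $P^\Tc$ converges weakly to that of a standard Brownian motion, in the Skorohod $J_1$ topology on $D([0,\infty),\Rb)$.
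\end{thm}

Under the extra hypothesis that $\sum_k\lambda^kp_k<\infty$ for some $\lambda>1$, this is \cite[Theorem 1]{bo} when $p_0>0$ and \cite[Theorem 3]{peze} when $p_0=0$. The upper bound on $\beta$ was conjectured in \cite{arfr}. Its sharpness is discussed in \cite{bo} and we do not revisit it. For the unbiased walk, the annealed result goes back to Piau \cite{pi}.

The proof in \cite{bo} separates the walk into a walk on the leafless backbone and excursions into traps. It takes the moments of the backbone regeneration times from \cite{peze}, which in turn uses the bound on regeneration distances in \cite{degapeze}, and it takes the second moment of a trap excursion from \cite{bo2}. The quenched statement is then obtained by the method of Bolthausen and Sznitman \cite{bosz}, through two walks on one tree and geometric subsequences. The later moment bounds in \cite{boto} also pass through the leafless case and assume exponential moments.

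We use none of these estimates. The only results we import are the transience criterion above, the relation between Green functions and effective resistances, and textbook facts on weak convergence. There are three simplifications.
\begin{itemize}
\item One first moment computation (Lemma \ref{l:cross}) shows that every long path of the tree is hard to traverse, in both directions. One direction controls the regeneration distance, and the other provides the averaging needed for the quenched result.
\item The time spent in traps is controlled by bounding an effective resistance by the resistance of a single path. No backbone walk is introduced.
\item On the event that a given generation is a regeneration level, a quenched expectation is a weighted sum of i.i.d.\ variables. Averaging over the generation removes the restriction to this event. The errors are summable over all $n$, so neither subsequences nor a quenched tightness argument are needed.
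\end{itemize}

Several ingredients are adapted from earlier work. The renewal structure is that of \cite{lypepe}, in the version by levels used in \cite{degapeze}. The idea that every long path passes many side branches offering a good chance of escape goes back to Grimmett and Kesten \cite{grke} and is used in \cite{degapeze}; Lemma \ref{l:cross} is a moment version of it. Counting visited vertices by offering each one a fresh chance of escape is an argument of \cite{lypepe}; see also \cite[Section 2]{ai}. Bounding a regeneration time through the height of the block, the number of vertices visited and the number of visits to each is the scheme of \cite{peze}, and estimating the variance of a quenched expectation is the idea of \cite{bosz}. We have not seen the averaging over levels used for this purpose before.

Section \ref{s:ann} bounds the second moment of the regeneration time and derives an annealed invariance principle. Section \ref{s:que} deduces Theorem \ref{t:main}. The hypotheses of the theorem are in force throughout, and $c,C$ denote positive constants depending only on $\beta$ and $\{p_k\}$.

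\section{The annealed invariance principle}\label{s:ann}
It is convenient to give $\rho$ a parent $\oR$, with $|\oR|=-1$. Let $Q^\Tc_x$ be the law of the walk started at $x$ which is absorbed at $\oR$ and treats $\rho$ like every other vertex. Put $Q^\Tc:=Q^\Tc_\rho$ and $\Qb:=\int Q^\Tc\,\Pr_0(\mathrm{d}\Tc)$; here the tree is \emph{not} conditioned to survive. Expectations under these laws are written with square brackets. For either walk, $H(y)$ is the hitting time of the vertex $y$ and $H_k$ is that of generation $k$. We call $k\geq0$ a \emph{regeneration level} if the event
\[R_k:=\{H_k<\infty\text{ and }|X_n|\geq k\text{ for all }n\geq H_k\}\]
occurs. In particular, $R_0$ is the event that the walk is never absorbed. Define
\[e(\Tc):=Q^\Tc(R_0),\qquad \alpha:=\Qb(R_0),\qquad \Qb^*:=\Qb(\,\cdot\mid R_0).\]

Clearly $e(\Tc)=0$ if $\Tc$ is finite. If $\Tc$ is infinite, the transition probabilities of $Q^\Tc$ and $P^\Tc$ within $\Tc$ differ only by the factor $\kappa:=\beta d_\rho/(1+\beta d_\rho)$ at each departure from $\rho$. Comparing finite paths and letting their length tend to infinity gives
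\[Q^\Tc(A\cap R_0)=E^\Tc[\ind_A\kappa^N]\]
for every event $A$, where $N$ is the number of visits to $\rho$. By transience, $N<\infty$ $\Pb$-a.s. Hence $\alpha>0$, and
\begin{equation}\label{e:equiv}
\Pr_0(e(\Tc)=0)=q,\qquad\text{$\Qb^*$ and $\Pb$ have the same null sets.}
\end{equation}
Under these two laws every $H_k$ is a.s.\ finite.

Let $y$ be a word and let $A\subset\{H(y)<\infty\}$ be an event determined by the path up to time $H(y)$. Then $Q^\Tc(A)$ does not depend on the descendants of $y$. The strong Markov and branching properties therefore give the following.
\begin{itemize}
\item[(F)] Under $\Qb(\,\cdot\mid A)$, the tree $\Tc_y$ and the walk from time $H(y)$, stopped on hitting $\pa{y}$, have joint law $\Qb$.
\end{itemize}
By summing over the values of $X_{H_k}$, we may also apply (F) at time $H_k$.

Our main estimate is the next lemma. A maximum over an empty generation is taken to be $0$.

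\begin{lem}\label{l:cross}
There is $\theta\in(0,1)$ such that, for all $k\geq1$,
\[\Er_0\Big[\max_{|y|=k}P^\Tc(H(y)<\infty)\Big]\leq\theta^k\qquad\text{and}\qquad\Er_0\Big[\max_{|y|=k}Q^\Tc_y(H(\oR)<\infty)\Big]\leq\theta^k.\]
\end{lem}
\begin{proof}
For $z\in\Tc\setminus\{\rho\}$, let $S(z)$ be the sum of $e(\Tc_{z'})$ over the siblings $z'\neq z$ of $z$. Whenever the walk is at $\pa{z}$ it may step to $z$, or step to the parent of $\pa{z}$ (if there is one), or step to a sibling of $z$ and never come back. These outcomes have probabilities in the proportion $\beta:1:\beta S(z)$, and the third prevents the other two from occurring later. So, from $\pa{z}$, the walk ever reaches $z$ with probability at most $(1+S(z))^{-1}$, and ever reaches the parent of $\pa{z}$ with probability at most $(1+\beta S(z))^{-1}$. By the strong Markov property, both probabilities in the statement are at most
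\[\pi(y):=\prod_{\rho<z\leq y}\big(1+(\beta\wedge1)S(z)\big)^{-1},\]
where the product runs over $y$ and its ancestors in $\Tc\setminus\{\rho\}$.

For $r\geq1$ let $M_r:=\Er_0\big[\sum_{|z|=1}\pi(z)^r\big]$. Given the first generation, the weight $\pi(z)$ of a child $z$ of the root is independent of $\Tc_z$, and for $y\in\Tc_z$ the ratio $\pi(y)/\pi(z)$ is the weight of $y$ computed in $\Tc_z$. By induction, $\Er_0\big[\sum_{|y|=k}\pi(y)^r\big]=M_r^k$. Dominated convergence and \eqref{e:equiv} give
\[\lim_{r\to\infty}M_r=\Er_0\big[\#\{z:|z|=1,\ S(z)=0\}\big]=\sum_{j\geq1}jp_jq^{j-1}=f'(q)<1.\]
Fix $r$ with $M_r<1$. By Jensen's inequality, $\Er_0[\max_{|y|=k}\pi(y)]\leq M_r^{k/r}$, so we may take $\theta:=M_r^{1/r}$.
\end{proof}

Let $\Delta$ be the smallest positive regeneration level and let $\tau:=H_\Delta$.

\begin{lem}\label{l:dist}
For all $k\geq1$ we have $\Qb^*(\Delta\geq k)\leq Ce^{-c\sqrt k}$.
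\end{lem}
\begin{proof}
Fix $m\geq1$. Say that level $jm$ \emph{fails} if the walk reaches it and afterwards returns to generation $jm-1$. Call the failure \emph{early} if the first such return precedes $H_{(j+1)m}$, and \emph{late} otherwise. On $R_0\cap\{\Delta>m^2\}$, each of the levels $m,2m,\dots,m^2$ fails.

The path up to $H_{jm}$ determines whether the levels $m,\dots,(j-1)m$ failed early. Hence, by (F), all $m$ levels fail early with $\Qb$-probability at most $(1-\alpha)^m$. By (F) again, a given level fails late with probability at most $\Qb(H_m<H(\oR)<\infty)$. This is at most $\theta^m$, by the strong Markov property at $H_m$ and Lemma \ref{l:cross}. Thus $\alpha\,\Qb^*(\Delta>m^2)\leq(1-\alpha)^m+m\theta^m$, which proves the claim.
\end{proof}

Next we bound the time spent in one generation. For $k\geq1$, let $V_k$ be the number of distinct vertices of generation $k$ that the walk visits. Let $\ell(y)$ be the number of steps from $\pa{y}$ to $y$, and put $L_k:=\max_{|y|=k}\ell(y)$. Fix $\gamma>2$, chosen so that $\beta^\gamma f'(q)<1$ if $p_0>0$. This is the only use of the upper bound on $\beta$.

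\begin{lem}\label{l:loc}
For all $k\geq1$ and $j\geq0$ we have $\Qb(V_k>j)\leq(1-\alpha)^j$ and $\Qb^*[L_k^\gamma]\leq Ck^\gamma$.
\end{lem}
\begin{proof}
Let $j\geq1$. If $y$ is the $j$th vertex of generation $k$ to be visited, the walk must return to $\pa{y}$ before it can find another. Applying (F) and summing over $y$ gives $\Qb(V_k>j)\leq(1-\alpha)\Qb(V_k\geq j)$. This proves the first claim, and shows that $\Qb[V_k]\leq\alpha^{-1}$.

The law $Q^\Tc$ is that of the network walk in which the edge $\{\pa{z},z\}$ has conductance $\beta^{|z|}$. Let $\Rc(y)$ be the effective resistance from $y$ to $\{\oR,\infty\}$. We use two facts from \cite[Chapter 2]{lype}. First, the expected number of visits to $y$ under $Q^\Tc_y$ is $\Rc(y)$ times the total conductance at $y$, so the expected number of steps from $y$ to $\pa{y}$ is $\beta^{|y|}\Rc(y)$. Second, by Rayleigh monotonicity, $\Rc(y)$ is at most the resistance of any simple path from $y$ to $\oR$ or to infinity.

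Under $Q^\Tc$, and given $H(y)<\infty$, the variable $\ell(y)$ is geometric on $\{1,2,\dots\}$. Each step from $\pa{y}$ to $y$ after the first requires another step from $y$ to $\pa{y}$, so its mean is at most $G(y):=1+\beta^{|y|}\Rc(y)$. Its $\gamma$th moment is therefore at most $CG(y)^\gamma$. Since $\Tc$ is a.s.\ infinite on $R_0$,
\begin{equation}\label{e:L}
\Qb^*[L_k^\gamma]\leq C\,\Qb\Big[\ind_{\{\Tc\text{ infinite}\}}\sum_{|y|=k}\ind_{\{H(y)<\infty\}}G(y)^\gamma\Big].
\end{equation}
If $\beta\leq1$, the path from $y$ to $\oR$ gives $G(y)\leq1+\sum_{i=0}^k\beta^i\leq k+2$. The claim then follows from $\Qb[V_k]\leq\alpha^{-1}$.

Suppose that $\beta>1$ and $\Tc$ is infinite. Let $x$ be the most recent ancestor of $y$, possibly $y$ itself, for which $\Tc_x$ is infinite, and put $h(y):=|y|-|x|$. The path that goes from $y$ to $x$ and then follows an infinite line of descent gives
\[G(y)\leq1+\sum_{i=0}^{h(y)-1}\beta^i+\beta^{h(y)}\sum_{i\geq1}\beta^{-i}\leq C\beta^{h(y)}.\]
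If $|y|=k$, $H(y)<\infty$ and $h(y)=i+1\geq1$, then $y$ lies in generation $i$ of a finite tree $\Tc_z$, where $z$ is a visited vertex of generation $k-i\geq1$. Let $Z_i$ be the size of generation $i$ of $\Tc$. Its generating function is the $i$th iterate of $f$, and $f(q)=q$, so
\[\Er_0\big[Z_i\ind_{\{\Tc\text{ finite}\}}\big]=\Er_0\big[Z_iq^{Z_i}\big]=qf'(q)^i.\]
Applying (F) at each $z$, we find that the right side of \eqref{e:L} is at most
\[C\Big(\Qb[V_k]+\sum_{i=0}^{k-1}\Qb[V_{k-i}]\,\beta^{\gamma(i+1)}qf'(q)^i\Big)\leq\frac{C}{\alpha}\Big(1+\beta^\gamma\sum_{i\geq0}q\big(\beta^\gamma f'(q)\big)^i\Big).\]
The series converges by the choice of $\gamma$ if $p_0>0$, and vanishes if $p_0=0$.
\end{proof}

\begin{prp}\label{p:mom}
We have $\Qb^*[\tau^2]<\infty$.
\end{prp}
\begin{proof}
At least half of the first $\tau$ steps lead away from the root, and each such step ends in one of the generations $1,\dots,\Delta$. Hence
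\[\tau\leq2\sum_{k\geq1}\ind_{\{\Delta\geq k\}}V_kL_k.\]
Define $r<\infty$ by $2/r+1/\gamma=1/2$ and take norms under $\Qb^*$. The inequalities of Minkowski and H\"older, with Lemmas \ref{l:dist} and \ref{l:loc}, give
\[\|\tau\|_2\leq2\sum_{k\geq1}\Qb^*(\Delta\geq k)^{1/r}\,\|V_k\|_r\,\|L_k\|_\gamma\leq C\sum_{k\geq1}ke^{-c\sqrt k}<\infty.\qedhere\]
\end{proof}

The rest of this section is the usual renewal argument. Let $A_k$ be the event that $H_k<\infty$ and that, for each $1\leq j<k$, the walk visits generation $j-1$ between times $H_j$ and $H_k$. This event is determined by the path up to $H_k$, and $R_0\cap\{\Delta=k\}=A_k\cap R_k$. It follows from (F) that, under $\Qb^*$, the tree $\Tc_{X_\tau}$ together with the walk from time $\tau$ is independent of $(\Delta,\tau)$ and again has law $\Qb^*$. By iteration, the increments $(\Delta_i,\tau_i)_{i\geq1}$ of height and time between consecutive regeneration levels, starting from level $0$, are i.i.d.\ copies of $(\Delta,\tau)$. Note that $1\leq\Delta\leq\tau$.

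\begin{cly}\label{c:ann}
The speed is $\nu=\Qb^*[\Delta]/\Qb^*[\tau]$, and $\sigma^2:=\Qb^*[(\Delta-\nu\tau)^2]/\Qb^*[\tau]$ is positive and finite. Under $\Qb^*$, the process $B^n$ converges in distribution on $D([0,\infty),\Rb)$ to a standard Brownian motion $B$.
\end{cly}
\begin{proof}
Define $\nu$ by this formula. We have $\Qb^*(\tau>\Delta)\geq\Qb^*(X_2=\rho)>0$, so $\nu<1$. On $R_1$, which has positive probability, $\Delta-\nu\tau=1-\nu\neq0$. Thus $\sigma^2>0$, and $\sigma^2<\infty$ by Proposition \ref{p:mom}.

Let $J(t):=\max\{j\geq0:\tau_1+\dots+\tau_j\leq t\}$, so that $J(t)\leq t$. Since $|X_n|$ changes by one at each step,
\[\Big||X_{\lfloor t\rfloor}|-\nu t-\sum_{i\leq J(t)}(\Delta_i-\nu\tau_i)\Big|\leq2\max_{i\leq t+1}\tau_i,\]
and the right side is a.s.\ $o(\sqrt t)$ by Proposition \ref{p:mom}. The summands are i.i.d.\ and centred. The strong law gives $|X_n|/n\to\nu$ a.s.\ under $\Qb^*$, and hence under $\Pb$ by \eqref{e:equiv}. It also gives $J(nt)/n\to t/\Qb^*[\tau]$ a.s., locally uniformly in $t$. Donsker's theorem and a random change of time \cite[Section 14]{bi} complete the proof.
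\end{proof}

\section{The quenched invariance principle}\label{s:que}
For $y\in\Tc\setminus\{\rho\}$, let $w(y):=P^\Tc(H(y)=H_{|y|}<\infty)$ be the probability that the original walk first enters generation $|y|$ at $y$. These weights are spread out enough to average any bounded function of the subtrees.

\begin{lem}\label{l:avg}
Let $\psi_1,\psi_2,\dots$ be measurable functions of the tree with $|\psi_n|\leq1$ and $\Er_0[\psi_n(\Tc)]=0$, and put
\[W_{n,k}:=\sum_{|y|=k}w(y)\psi_n(\Tc_y).\]
Then $\sup_{k>n^{1/4}}|W_{n,k}|\to0$ as $n\to\infty$, for $\Pr$-a.e.\ $\Tc$.
\end{lem}
\begin{proof}
The weights $(w(y))_{|y|=k}$ have sum at most $1$ and are determined by generations $0,\dots,k$. Given these generations, the trees $(\Tc_y)_{|y|=k}$ are i.i.d.\ with law $\Pr_0$. Therefore, by Lemma \ref{l:cross},
\[\Er_0[W_{n,k}^2]\leq\Er_0\Big[\sum_{|y|=k}w(y)^2\Big]\leq\Er_0\Big[\max_{|y|=k}w(y)\Big]\leq\theta^k.\]
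It follows that $\sum_n\sum_{k>n^{1/4}}W_{n,k}^2$ has finite mean under $\Pr_0$. It is thus finite $\Pr_0$-a.s., and so $\Pr$-a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The $J_1$ topology on $D([0,\infty),\Rb)$ is separable and is induced by a metric $d$ satisfying $d(\omega,\omega')\leq\sup_{t\geq0}|\omega_t-\omega'_t|$; see \cite[Section 3.5]{etku}. By the portmanteau theorem, weak convergence can be tested on the countably many Lipschitz functions $1\wedge m\,d(\cdot,U^c)$, where $m\geq1$ is an integer and $U$ is a finite union of sets from a countable base. We may therefore fix one $d$-Lipschitz function $F$ with values in $[0,1]$. Corollary \ref{c:ann} shows that $c_n:=\Qb^*[F(B^n)]$ converges to the mean of $F(B)$, so it suffices to prove that
\begin{equation}\label{e:goal}
E^\Tc[F(B^n)]-c_n\to0\qquad\text{for $\Pr$-a.e.\ }\Tc.
\end{equation}

The function $\psi_n(\Tc):=Q^\Tc[(F(B^n)-c_n)\ind_{R_0}]$ is bounded by $1$, and it is centred under $\Pr_0$ by the definition of $c_n$. Let
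\[B^{n,k}_t:=\frac{|X_{H_k+\lfloor nt\rfloor}|-k-n\nu t}{\sigma\sqrt n}\]
be the rescaled process restarted at $H_k$. For $k\geq1$, the strong Markov property at $H_k$ gives
\begin{equation}\label{e:W}
E^\Tc\big[(F(B^{n,k})-c_n)\ind_{R_k}\big]=\sum_{|y|=k}w(y)\psi_n(\Tc_y)=W_{n,k}.
\end{equation}
We now average over $k$. Put $K:=\lceil n^{1/4}\rceil$ and
\[Y_n:=\frac1K\sum_{k=K+1}^{2K}(F(B^{n,k})-c_n)\ind_{R_k}.\]
By \eqref{e:W} and Lemma \ref{l:avg}, $E^\Tc[Y_n]\to0$ for $\Pr$-a.e.\ $\Tc$.

On the other hand, $|X_j|$ changes by one at each step, so $\sup_t|B^{n,k}_t-B^n_t|\leq2H_k/(\sigma\sqrt n)$. With $a:=1/\Qb^*[\Delta]\in(0,1]$, this yields
\[\big|Y_n-a(F(B^n)-c_n)\big|\leq\Big|\frac1K\sum_{k=K+1}^{2K}\ind_{R_k}-a\Big|+\frac{2\,\mathrm{Lip}(F)\,H_{2K}}{\sigma\sqrt n}.\]
By the strong law for $(\Delta_i,\tau_i)$, the regeneration levels $\Qb^*$-a.s.\ have asymptotic density $a$, and $H_{2K}\leq\tau_1+\dots+\tau_{2K}=O(n^{1/4})$. The right side therefore tends to $0$ $\Qb^*$-a.s. By \eqref{e:equiv} it does so $\Pb$-a.s., that is, $P^\Tc$-a.s.\ for $\Pr$-a.e.\ $\Tc$. The left side is at most $2$, so bounded convergence gives
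\[E^\Tc[Y_n]-a\big(E^\Tc[F(B^n)]-c_n\big)\to0\qquad\text{for $\Pr$-a.e.\ }\Tc.\]
Since $E^\Tc[Y_n]\to0$ and $a>0$, this proves \eqref{e:goal}.
\end{proof}

\end{document}
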